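# Heavy-Traffic Delay of Load Balancing on a Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ unit-rate exponential servers placed on a ring. Each pair of adjacent servers receives a Poisson stream of tasks of rate $1-\varepsilon$, and every task joins the shorter of the two queues. This basic model of load balancing with local choices has no mean-field description, and the order of its delay in heavy traffic has remained unknown.

We prove that the stationary mean queue length is of order $\varepsilon^{-1/3}+(N\varepsilon)^{-1}$, uniformly in $N$ and $\varepsilon$, and that all higher moments are on the same scale. Thus queues have length of order $N^{1/6}$ in the Halfin–Whitt regime. As $\varepsilon\to0$, the ring matches a fully pooled system up to a constant factor exactly when $N^{3/2}\varepsilon$ stays bounded.

## 1 Introduction

**Background and motivation.** At load $1-\varepsilon$, an isolated server holds about $1/\varepsilon$ tasks. If each task picks the shorter of two queues sampled from a large population, this drops to order $\log(1/\varepsilon)$ [2, 3]. Data locality often forces the alternative server to be a fixed neighbor. We determine how much of the gain survives when the servers form a ring.

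**Related work.** Mukherjee, Borst and van Leeuwaarden [1] showed that sufficiently well-connected graphs of growing degree perform like a clique, and that bounded-degree graphs do not. They do not consider the order of the heavy-traffic delay at bounded degree. The later optimality and mean-field results in [4, 5] also require growing degrees.

The ring was studied by Turner [6], by Gast [7] through a pair approximation, and by Dester, Fricker and Mohamed [8] in light traffic. Goldsztajn and Ferragut [9] gave geometric lower bounds on the occupancy of networks with limited connectivity. The drift method [10] treats heavy traffic at fixed $N$. For a large ring, elementary arguments place the mean queue length between orders $\log(1/\varepsilon)$ and $1/\varepsilon$. We know of no earlier result that identifies the exponent.

Without service, the model becomes graphical balanced allocation [11, 12]. On the ring, Olesker-Taylor, Sauerwald and Zanetti bounded the equilibrium load gap by $O(N)$ (see the account in [13]). Okechukwu [13] proved a lower bound of order $\sqrt N$ and recorded the matching upper bound as open. His argument uses the diffusive spreading of the influence of one ball, and our Section 4 rests on the same observation.

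**Approach and key contributions.** We couple the system to an idealized one so that, as in the comparison in [1], each exceptional event has a bounded cost in $\ell_1$ and is never amplified. It then suffices to count these events.

Our idealized system is the *free process*, in which queue lengths may become negative. The exceptional events are service opportunities wasted at empty queues. Heuristically, the free process fluctuates by $t^{1/4}$ in time $t$ while spare capacity removes $\varepsilon t$ tasks, and these effects balance at height $\varepsilon^{-1/3}$. The same exponent is known for random walks above a wall with an area penalty [14].

The main difficulty is the upper bound $t^{1/4}$. Routing depends only on which of two queues is shorter, so the effect of an extra task can get stuck where adjacent queues differ greatly. We exclude this through a chain of intermediate systems, restarted from linear profiles at successively later times.

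The discrepancy particles below are the second-class particles of misanthrope processes [15, 16], although the product invariant measures used there are unavailable here. Deducing $\ell_1$-contraction from monotonicity and conservation is due to Crandall and Tartar [17]. Comparison with linear profiles across scales is inspired by quantitative homogenization [18].

**Organization of the paper.** Section 2 contains the model, the main result and the couplings. Sections 3 and 4 prove the upper and lower bounds, and Section 5 proves the fluctuation estimate. Statements marked (★) are proved in the appendix. We write $\|\cdot\|_p$ for the $L^p$ norm. Constants $c,C>0$ are absolute, and $C_p$ depends only on $p$.

## 2 Model description and preliminaries

Servers are indexed by $\mathbb Z_N$, $N\ge3$, and edge $i$ joins servers $i$ and $i+1$. Tasks arrive at the edges as independent Poisson processes of rate $\lambda=1-\varepsilon$, where $0<\varepsilon\le1/2$. Each task joins the shorter endpoint, with ties broken by a fair coin. Service times are exponential with mean one. Let $Q_i(t)$ be the number of tasks at server $i$.

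**Proposition 1.** *The process has a unique stationary law. Under this law,*
$$\mathbb P(Q_0=0)=\varepsilon,\qquad \lambda\max\{1,(N\varepsilon)^{-1}\}\le\mathbb EQ_0\le1/\varepsilon .$$

*Proof.* The drift of $\sum_iQ_i^2$ is at most $2N-2\varepsilon\sum_iQ_i$. This gives positive recurrence and the upper bound. Rate balance gives $\mathbb P(Q_0>0)=\lambda$. Finally, $\sum_iQ_i$ dominates an M/M/1 queue with rates $\lambda N$ and $N$. ∎

**Theorem 2.** *Let $h=\varepsilon^{-1/3}+(N\varepsilon)^{-1}$. In stationarity, for all $N\ge3$, $\varepsilon\in(0,1/2]$ and $p\ge1$,*
$$c\,h\le\mathbb EQ_0\le\|Q_0\|_p\le C_p\,h .$$

The pooled M/M/$N$ system holds of order $1+(N\varepsilon)^{-1}$ tasks per server, so we obtain the following.

**Corollary 3.** *(i) If $\varepsilon$ is of order $N^{-\alpha}$, then $\mathbb EQ_0$ is of order $N^{\alpha/3}$ for $0<\alpha\le3/2$, and of order $N^{\alpha-1}$ for $\alpha\ge3/2$. (ii) As $\varepsilon\to0$, the mean number of tasks stays within a constant factor of that in the pooled system if and only if $N^{3/2}\varepsilon=O(1)$.*

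**The free process and the coupling.** For $x\in\mathbb Z^N$, put $\eta_i=x_{i+1}-x_i$ and $s_i=\operatorname{sgn}\eta_i$. We use the following independent Poisson clocks, for each $i$ and each $\theta\in\{0,1\}$.

- The *left clock* $(i,\theta)$ has rate $\lambda/2$ and adds a task at $i$ if $\eta_i\ge\theta$.
- The *right clock* $(i,\theta)$ has rate $\lambda/2$ and adds a task at $i+1$ if $\eta_i<\theta$.
- The *service clock* $i$ has rate one and removes a task at $i$.

These rules define the free process $x(t)$. To obtain $Q$, ignore service rings at empty queues; we call these rings *wasted*. In either process, server $i$ receives tasks at rate
$$\lambda\big(1+\tfrac12(s_i-s_{i-1})\big),\tag{1}$$
so the total arrival rate is always $\lambda N$. Unless stated otherwise, all processes use the same clocks, whose filtration is $(\mathcal F_t)$.

Let $w_t(q)$ be the expected number of wasted rings in $[0,t]$ when $Q(0)=q$. The next proposition is our counterpart of the $\ell_1$ comparison in [1].

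**Proposition 4.** *Coordinatewise order is preserved between two free processes and between two queueing processes. Moreover:*

*(i) If $x(0)=Q(0)=q$, then $x(t)\le Q(t)$ and $\mathbb E\sum_i(Q_i(t)-x_i(t))=w_t(q)$.*

*(ii) If $Q(0)=q$ and $Q'(0)=q'$, then $\mathbb E\sum_i(Q_i(t)-Q'_i(t))^+\le\sum_i(q_i-q_i')^+$.*

*(iii) $w_t(q)\le w_t(q')+\sum_i(q_i'-q_i)^+$.*

*Proof.* Suppose $x\le y$ and $x_i=y_i$. Any clock that adds a task to $x$ at $i$ also adds one to $y$. Service rings preserve order as well. Since the total arrival rate is constant, (i) follows.

Start a third process $Q''$ from $q\vee q'$. It dominates $Q$ and $Q'$ and wastes fewer rings than either. Hence $\mathbb E\sum_i(Q''_i-Q'_i)$ is nonincreasing, which gives (ii). Also,
$$0\le\mathbb E\sum_i(Q_i''(t)-Q_i(t))=\sum_i(q_i'-q_i)^++w_t(q\vee q')-w_t(q),$$
and $w_t(q\vee q')\le w_t(q')$. This gives (iii). ∎

**Discrepancy units.** For two free processes $x,x'$, place $(\eta_i-\eta_i')^+$ positive units and $(\eta_i-\eta'_i)^-$ negative units on edge $i$. Service rings do not affect these units. If $\eta_i'<\theta\le\eta_i$, then:

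- the left clock $(i,\theta)$ adds a task at $i$ to $x$ only, and moves a positive unit to $i-1$;
- the right clock $(i,\theta)$ adds a task at $i+1$ to $x'$ only, and moves a positive unit to $i+1$.

Negative units move in the same way. Opposite units cancel on meeting, and no unit is ever created.

Label the units, and always move or cancel the lowest label on an edge. A unit on edge $i$ then jumps left and right at a common rate $\alpha\le\frac\lambda2|s_i-s_i'|\le1$. Lifted to $\mathbb Z$ and frozen on cancellation, its position is a martingale. The exponential martingale inequality gives
$$\mathbb P(\text{it moves a distance }d\text{ by time }\tau)\le2e^{-c\min(d^2/\tau,\,d)}.\tag{2}$$

**A single extra task.** Start two free processes from $x$ and $x+\delta_i$. Their difference is the indicator of an arc $A_t=\{L_t+1,\dots,R_t\}$, whose endpoints carry the only two units. The pair is *absorbed* when $A_t$ is empty or is the whole ring. Let $\nu_t$ count the jumps of the endpoints, and let $Z_t$ be their maximal displacement up to time $t$.

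**Lemma 5.** *Let $\tau\ge1$ and $t\le\tau$. Uniformly in $x$:*

*(i) $\mathbb E|A_t|=1$, $\ \mathbb P(|A_t|=N)\le1/N$, $\ \mathbb E\nu_\infty\le N-1$ and $\mathbb P(\nu_\infty\ge m)\le Cm^{-1/2}$.*

*(ii) $\mathbb E\nu_t\le C\sqrt\tau$ and $\mathbb P(Z_t\ge d)\le C\sqrt\tau/d^2$.*

*(iii) If $I$ is an arc at distance $d$ from $i$, then $\mathbb E|A_t\cap I|\le\min\{1,C\sqrt\tau/d\}$. The sum over $i$ of the squares of these bounds is at most $C(|I|+\sqrt\tau)$.*

*Proof.* The jump chain of $|A_t|$ is a simple random walk started at $1$ and absorbed at $0$ and $N$. This gives (i). The jump rate is at most $2$, so summing tail probabilities gives $\mathbb E\nu_t\le C\sqrt\tau$. Doob's inequality for $L$ and $R$ completes (ii). For (iii), $A_t$ can meet $I$ only if $Z_t\ge d$. Apply Cauchy–Schwarz, using $\mathbb E|A_t|^2=1+\mathbb E\nu_t$. ∎

Let $G$ be a linear function of $x(T)$, or the integral $\int_0^Ts_0(v)\,dv$. Its *influence* $\psi_t(i,x)$ is the change in the expectation of the same functional over horizon $t$ when the initial state changes from $x$ to $x+\delta_i$. The martingale $M_v=\mathbb E[G\mid\mathcal F_v]$ has predictable variation
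$$\langle M\rangle_T=\int_0^T\sum_i\Big[\lambda\big(1+\tfrac12(s_i-s_{i-1})\big)\psi_{T-v}(i,x(v))^2+\psi_{T-v}(i,x(v)-\delta_i)^2\Big]dv.\tag{3}$$
We use the Burkholder–Rosenthal inequality [19]: a martingale with jumps bounded by $C$ satisfies, for $p\ge2$,
$$\Big\|\sup_{v\le T}|M_v-M_0|\Big\|_p\le C_p\big(1+\|\langle M\rangle_T^{1/2}\|_p\big).\tag{4}$$

## 3 Upper bound on the stationary queue length

Let $F(t)=x_0(t)+\varepsilon t$, where $x$ is the free process started from zero. By symmetry, $\mathbb EF(t)=0$. Put $\sigma(t)=t^{1/4}+(t/N)^{1/2}$.

**Proposition 6.** *For all $t\ge1$ and $p\ge1$, we have $\|F(t)\|_p\le C_p\sigma(t)$.*

This is proved in Section 5. Here we use it to count wasted rings, and then apply the $\ell_1$ comparison in stationarity. Let $W(t,a)=w_t(a,\dots,a)/N$, which is nonincreasing in $a$.

**Proposition 7.** *Let $t\ge1$, $\Delta\ge\sigma(t)$ and $p\ge8$. For every integer $a\ge\varepsilon t+16\Delta$,*
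$$W(t,a)\le C_p\,\sigma(t)^p\Delta^{1-p}.$$

*Proof.* For integers $0\le a'\le a$, the Markov property and Proposition 4(i),(iii) give
$$W(2u,a)\le2W(u,a')+\mathbb E\big(a'-a+\varepsilon u-F(u)\big)^+ .$$
Set $t_k=2^{-k}t$ and $\Delta_k=2^{-k/8}\Delta$, and choose $m$ with $t_m\in[1,2)$. Define
$$a_m=\lceil\Delta_m\rceil,\qquad a_{k-1}=a_k+\lceil\varepsilon t_k+\Delta_k\rceil .$$
Since $m+1\le3t^{1/4}\le3\Delta$, we have $a_0\le\varepsilon t+16\Delta$.

Proposition 6 and $\sigma(t_k)\le2^{-k/4}\sigma(t)$ yield
$$W(t_{k-1},a_{k-1})\le2W(t_k,a_k)+C_p\,\sigma(t)^p\Delta^{1-p}\,2^{-k(p+1)/8}.$$
A server that starts with $a_m$ tasks wastes no ring before its service clock has rung $a_m$ times. Using also $\sigma(t)\ge2^{m/4}$, we get
$$W(t_m,a_m)\le C_p\Delta_m^{1-p}\le C_p\,\sigma(t)^p\Delta^{1-p}\,2^{-m(p+1)/8}.$$
Iterating proves the claim, because $(p+1)/8>1$. ∎

*Proof of the upper bound in Theorem 2.* Fix $y$ larger than a sufficiently large absolute constant. Define $t$ by $17\varepsilon t=yh$, and put $a=\lceil17\varepsilon t\rceil$. Then $t\ge1$ and
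$$\frac{\sigma(t)}{\varepsilon t}\le C\Big(\frac{\varepsilon^{-1/3}}{yh}\Big)^{3/4}+C\Big(\frac1{N\varepsilon\,yh}\Big)^{1/2}\le Cy^{-1/2}\le1 .$$

Let $Q$ be stationary. Let $Q'$ and $x'$ be the queueing and free processes started from $(a,\dots,a)$. With $b=a-\varepsilon t/2$, at time $t$ we have
$$(Q_0-b)^+\le(Q_0-Q_0')^++(Q_0'-x_0')+(x_0'-b)^+ .$$
Take expectations, and use Proposition 4(i),(ii) and rotation invariance:
$$\mathbb E(Q_0-b)^+\le\mathbb E(Q_0-a)^++W(t,a)+\mathbb E(F(t)-\varepsilon t/2)^+ .$$
The first two expectations are finite, and their difference is at least $(\varepsilon t/2)\,\mathbb P(Q_0\ge a)$. Propositions 6 and 7, with $\Delta=\varepsilon t$, therefore give
$$\mathbb P(Q_0\ge yh)\le C_p\big(\sigma(t)/(\varepsilon t)\big)^p\le C_p\,y^{-p/2}$$
for every $p\ge8$. Integrating over $y$ bounds all moments. ∎

## 4 Lower bound on the stationary queue length

The lower bound uses the comparison in the opposite direction. Over a suitable horizon, too few rings are wasted to suppress the fluctuations of the free process.

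*Proof of the lower bound in Theorem 2.* By Proposition 1, it suffices to show $\mathbb EQ_0\ge c\,\varepsilon^{-1/3}$. Fix a large constant $K$ and then a small constant $\delta$. Put
$$t=(\delta/\varepsilon)^{4/3},\qquad\ell=\lceil K\sqrt t\rceil .$$
If $t<1$ or $N<2\ell$, Proposition 1 already gives the claim. Assume otherwise.

Let $f_i=(1-\operatorname{dist}(i,0)/\ell)^+$, so that $\sum_if_i=\ell$. Start the free process from a stationary $Q(0)$, and let $G=\sum_if_ix_i(t)$. Its influence is $\psi_u(i,x)=\mathbb E\sum_{k\in A_u}f_k$.

Each endpoint of $A$ jumps left and right at equal rates, and $f$ is $1/\ell$-Lipschitz. Hence, for $u\le t$,
$$|\psi_u(i,x)-f_i|\le\mathbb E\nu_u/\ell\le C/K\le1/4 .$$
In particular, $\psi_u\ge1/4$ at $\ell$ or more sites. Together with Lemma 5(iii) and (3), this gives $c\,t\ell\le\langle M\rangle_t\le Ct\ell$.

Thus $M_t-M_0$ has second moment at least $c\,t\ell$. By (4), its fourth moment is at most $C(t\ell)^2$. Hölder's inequality now gives
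$$c\sqrt{t\ell}\le\mathbb E|M_t-M_0|\le2\,\mathbb E|G| .$$

By Propositions 1 and 4(i), we have $Q_i(t)\ge x_i(t)$ and $\mathbb E(Q_i(t)-x_i(t))=\varepsilon t$. Therefore $\mathbb E|G|\le\ell(\mathbb EQ_0+\varepsilon t)$, and
$$\mathbb EQ_0\ge c\sqrt{t/\ell}-\varepsilon t\ge(cK^{-1/2}-\delta)\,t^{1/4}.$$
For small $\delta$, the right side is at least a constant times $\varepsilon^{-1/3}$. ∎

## 5 Fluctuations of the free process

This section proves Proposition 6. Proposition 9 determines the mean direction of routing in systems with a linear profile. Proposition 10 shows that two such systems quickly acquire ordered gradients. Chaining these comparisons, Proposition 11 shows that the pair created by an extra task is absorbed as fast as a simple random walk.

**Tilted systems.** A configuration of *tilt* $\rho\in N^{-1}\mathbb Z$ is a map $x:\mathbb Z\to\mathbb Z$ with $x_{i+N}=x_i+\rho N$. Its gradient is periodic, so the periodically repeated clocks define a free process of the same tilt. The statements of Section 2 about free processes remain valid. The description by units also applies to two different tilts.

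Let $x^\rho_i=\lfloor\rho i\rfloor$. For a configuration of tilt $\rho$, define $\bar x$ and the periodic function $g$ by
$$\bar x=\frac1N\sum_{i=1}^N(x_i-\rho i),\qquad g(0)=0,\qquad g(b)-g(b-1)=x_b-\rho b-\bar x .$$
The second difference of $g$ at $b$ is $\eta_b-\rho$. Put $S_t(b)=\int_0^ts_b(v)\,dv$. By (1),
$$g_t(b)=g_0(b)+\tfrac\lambda2\big(S_t(b)-S_t(0)\big)+M_t(b),\tag{5}$$
where $M(b)$ is a martingale with jumps at most one and $\langle M(b)\rangle_t\le C|b|t$.

**Lemma 8 (★).** *There are constants $K_p\ge1$ such that, for $\tau\ge1$, the free process started from $x^\rho$ satisfies at every time $t\le\tau$*
$$\|g(b)-g(a)\|_p\le K_p\tau^{4/5}\quad\text{for all }p\ge1\text{ and }|b-a|\le\tau^{3/5}.\tag{6}$$

Call a random configuration *$\tau$-flat* if it satisfies (6). This property is invariant under rotations, and any fixed configuration has it for all large $\tau$. Initial configurations are always independent of the subsequent clocks.

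**Proposition 9 (★).** *There are an odd nondecreasing function $j$ on $N^{-1}\mathbb Z$, depending on $N$ and $\lambda$, and an absolute constant $\rho^*$, such that:*

*(i) $j(\rho+1/N)-j(\rho)\le1/N$, and $j(\rho)\ge1/2$ for $\rho\ge\rho^*$.*

*(ii) From any $\tau$-flat configuration of tilt $\rho$, we have $\|S_t(b)-j(\rho)t\|_p\le C_p\tau^{5/6}$ for all $b$ and $t\le\tau$.*

**Proposition 10.** *Start $x,x'$ from $\tau$-flat configurations of tilts $\rho,\rho'$, where $\gamma:=j(\rho')-j(\rho)\ge\tau^{-1/12}$. Then, for every $i$ and $p$,*
$$\mathbb P\big(\eta_i(\tau)>\eta'_i(\tau)\big)\le C_p\tau^{-p}.$$

*Proof.* We may take $i=0$ and $\tau$ large. Note that $\rho'>\rho$. Put $\ell=\lceil\tau^{3/5}\rceil$ and
$$D_t(b)=g_t(b)-g'_t(b)+\tfrac\lambda2\big(S_t(0)-S_t'(0)\big).$$
By (4), (5), (6), Proposition 9(ii) and a union bound, the estimate
$$\big|D_t(b)+\tfrac\lambda2\gamma t\big|\le\tau^{6/7}\quad\text{for all }|b|\le3\ell\tag{7}$$
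holds throughout $[0,\tau]$ with probability at least $1-C_p\tau^{-p}$. Here the terms $S_t$ need only be checked at integer times, since they are Lipschitz.

We claim that $D$ has nonnegative drift along the path $X_t$ of an uncancelled positive unit. At a fixed $b$, the drift of $D_t(b)$ is $\frac\lambda2(s_b-s_b')$ by (5). Write $z_b=D(b)-D(b-1)$. The jumps of $X$, each of rate $\alpha$, contribute the following additional changes.

- A left jump adds a task to $x$ at $X$, and contributes $-z_X-1+1/N$.
- A right jump adds a task to $x'$ at $X+1$, and contributes $z_{X+1}-1+1/N$.

Now $z_{X+1}-z_X=\eta_X-\eta_X'+\rho'-\rho\ge1$. The drift of $D_t(X_t)$ is therefore at least $\frac\lambda2(s_X-s_X')-\alpha\ge0$, as claimed. Consequently,
$$Y_t=D_t(X_t)+\tfrac\lambda2\gamma t$$
has drift at least $\tau^{-1/12}/4$.

Suppose $|X_0|\le\ell$. Let $T$ be the first time that the unit is cancelled, or $|X_t|>2\ell$, or (7) fails. If $T>0$, then $|Y_t|\le\tau^{6/7}+2$ up to time $T\wedge\tau$. Optional stopping gives, on $\{t<T\wedge\tau\}$,
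$$\mathbb E[T\wedge\tau-t\mid\mathcal F_t]\le C\tau^{6/7+1/12}=C\tau^{79/84}.$$
Iterating Markov's inequality yields $\mathbb P(T>\tau\mid\mathcal F_0)\le2\exp(-c\tau^{5/84})$. By (2), the unit exits $[-2\ell,2\ell]$ with conditional probability at most $2\exp(-c\tau^{1/5})$.

Initially, edge $b$ carries at most $|\eta_b-\rho|+|\eta_b'-\rho'|$ positive units. By (6), this has mean at most $C\tau^{4/5}$. Summing over units shows that all those starting within distance $\ell$ of $0$ are cancelled by time $\tau$, except with probability $C_p\tau^{-p}$. By (2), the expected number of other positive units that reach edge $0$ is also at most $C_p\tau^{-p}$. ∎

**A chain of intermediate systems.** Let $x$ be the free process started from zero. At time $v$, consider the pairs $(x(v),x(v)+\delta_i)$ and $(x(v)-\delta_i,x(v))$ for all $i$ within distance $t$ of $0$. Let $\pi(v,t)$ be the largest conditional probability, given $\mathcal F_v$, that one specified such pair is unabsorbed at time $v+t$.

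**Proposition 11.** *There is an absolute $N_0$ such that, for $N\ge N_0$, $t\ge1$ and $v+t\le N^5$,*
$$\|\pi(v,t)\|_p\le C_pt^{-1/2}.$$

*Proof.* *Step 1: the chain.* Let $\tau_m=2^m\tau_0$, where $\tau_0$ is a large absolute constant, and let $m^*=\lceil5\log_2N\rceil$. Set $\rho_{m^*+1}=0$. For $m=m^*,\dots,0$, let $\rho_m$ be the least tilt with
$$j(\rho_m)\ge j(\rho_{m+1})+\tau_m^{-1/12}.$$
For large $\tau_0$ and $N_0$, we have $\sum_{m\le m^*}(\tau_m^{-1/12}+1/N)<1/2$. By Proposition 9(i), these tilts exist and lie in $[0,\rho^*]$.

Fix a time $u\in[\tau_0,N^5]$, and choose $n$ with $\tau_n\le u<\tau_{n+1}$. For $0\le m\le n$, let $\eta^{\pm,m}$ be the gradient of the free process started from $x^{\pm\rho_m}$ at time $u-\tau_m$. Let $\eta^{\pm,n+1}=\eta$, the gradient of $x$.

For $0\le m\le n$, say that *link $m$ holds at $(i,u)$* if
$$\eta_i^{+,m+1}(u)\le\eta_i^{+,m}(u)\quad\text{and}\quad\eta_i^{-,m+1}(u)\ge\eta_i^{-,m}(u).$$
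At time $u-\tau_m$, all the processes involved are $\tau_m$-flat by Lemma 8. Proposition 10 shows that link $m$ fails with probability at most $C_p\tau_m^{-p}$.

Say that *link $-1$ holds* if both $|\eta_i^{\pm,0}(u)|\le H$. These gradients start bounded by $\rho^*+1$ and change at a bounded rate. We can therefore choose an absolute integer $H$ for which this link fails with probability at most $\tau_0^{-3}$.

If all links hold at $(i,u)$, then $|\eta_i(u)|\le H$. For $-1\le m<n$, link $m$ depends only on the clocks in $(u-\tau_{m+1},u]$.

*Step 2: links at the position of a unit.* We may assume that $r=\lceil\sqrt t\rceil\ge\tau_0$ and that $t$ is large. Consider the times $u=v+r+k$, for integers $k\ge0$ with $u+1\le v+t$. Call link $m$ *short* if $\tau_{m+1}\le r$, and *long* otherwise.

Let $B$ be the event that a long link fails at one of these times, at some edge within distance $3t$ of $0$. A union bound gives $\mathbb P(B)\le C_pt^{-p}$.

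Fix one of the pairs, with left endpoint $L$. For a short link $m\ge0$, condition on $\mathcal F_{u-\tau_{m+1}}$. The link is independent of this past. Also, $L$ moves more than $\tau_m^2$ before time $u$ with probability at most $2/\tau_m$. Taking a union bound over its remaining possible positions, the link fails at $(L_u,u)$ with conditional probability at most $C/\tau_m$.

The same argument bounds the failure probability of link $-1$ by $C/\tau_0$. For large $\tau_0$, it follows that
$$\mathbb P\big(\text{all short links hold at }(L_u,u)\mid\mathcal F_{u-r}\big)\ge1/2.\tag{8}$$

*Step 3: counting jumps.* Let $e$ be the gradient of the lower member of the pair at $(L_u,u)$. It differs from $\eta_{L_u}(u)$ by at most one. Select the left clock $(L_u,0)$ if $e\ge0$, and the right clock $(L_u,0)$ otherwise.

Call $u$ a *success* if the pair is absorbed by time $u$, or if both of the following hold:

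- all short links hold at $(L_u,u)$;
- during $(u,u+1]$, the selected clock rings exactly $H+3$ times, and no other clock that can affect servers $L_u$ or $L_u+1$ rings.

By (8), a success has probability at least an absolute constant $c_0>0$ given $\mathcal F_{u-r}$.

Suppose that $u$ is a success, the pair is unabsorbed at time $u$, and the long links also hold at $(L_u,u)$. Then $|e|\le H+1$. Unless an endpoint jumps earlier, at most $H+2$ rings bring the lower gradient to $-1$, and the next ring moves $L$. In either case, $\nu$ increases during $(u,u+1]$.

Split the times $u$ into classes according to $k$ modulo $r+1$, and apply Azuma's inequality in each class. Given $\mathcal F_v$, there are at least $c_0t/4$ successes, except with probability $Cre^{-c\sqrt t}$. By (2), $L$ stays within distance $3t$ of $0$, except with probability $2e^{-ct}$.

Outside these exceptions and $B$, a pair that is unabsorbed at time $v+t$ has $\nu_\infty\ge c_0t/4$. Lemma 5(i) gives
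$$\pi(v,t)\le Ct^{-1/2}+\mathbb P(B\mid\mathcal F_v).$$
Since $\|\mathbb P(B\mid\mathcal F_v)\|_p\le\mathbb P(B)^{1/p}$, the proposition follows. ∎

Very long horizons and small rings are covered by a cruder estimate.

**Lemma 12 (★).** *The free process started from zero satisfies $\|x_0(t)-\bar x(t)\|_p\le C_pN^2$ for all $t$.*

*Proof of Proposition 6.* Fix a horizon $T\ge1$. The total numbers of arrivals and of service rings are Poisson, so $\|\bar x(T)+\varepsilon T\|_p\le C_p\sqrt{T/N}$. If $T>N^5$ or $N<N_0$, Lemma 12 finishes the proof.

Otherwise, apply (3) to $G=x_0(T)$. The influence of a task at distance $d$ from $0$ is $\mathbb P(0\in A_t)$. For $t=T-v\ge1$, Lemma 5(i),(ii) bounds both influences in (3) by
$$\frac1N+\begin{cases}\min\{\pi(v,t),\,C\sqrt t/d^2\},&d\le t,\\[2pt] C\sqrt t/d^2,&d>t.\end{cases}$$
The integrand in (3) is therefore at most
$$C\big(N^{-1}+\pi(v,t)^{3/2}t^{1/4}+t^{-2}\big).$$
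By Proposition 11, this has $L^p$ norm at most $C_p(N^{-1}+t^{-1/2})$. For $t\le1$, the integrand is bounded by Lemma 5(iii). Hence $\|\langle M\rangle_T\|_p\le C_p(T/N+\sqrt T)$, and (4) completes the proof. ∎

## 6 Conclusion

On a large ring, one fixed alternative server reduces the heavy-traffic queue length from order $\varepsilon^{-1}$ to order $\varepsilon^{-1/3}$. This remains far above the logarithmic length achieved by two unrestricted choices. The ring behaves like a pooled system, up to constants, only while $N=O(\varepsilon^{-2/3})$.

Our result determines orders of magnitude. It does not give the leading constant or a limit law for $\varepsilon^{1/3}Q_0$. The proof also uses that each task compares exactly two adjacent queues, so it does not cover the rule that compares a server with both of its neighbors.

## Appendix: Proofs of the starred statements

*Proof of Lemma 8.* By periodicity, we may assume that $I=\{a+1,\dots,b\}$ has fewer than $N$ elements. We have
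$$x^\rho+\lfloor\rho k\rfloor\le x^\rho_{\cdot+k}\le x^\rho+\lfloor\rho k\rfloor+1 .$$
Monotonicity and rotation invariance of the dynamics imply that the numbers $\mathbb Ex_i(t)-\rho i$ differ from one another by at most one. Hence $|\mathbb E(g(b)-g(a))|\le|I|\le\tau^{3/5}$.

The influence of a task on $g(b)-g(a)$ is $\mathbb E|A_u\cap I|-|I|/N$. By Lemma 5(iii), the integrand in (3) is at most $C\tau^{3/5}$. Now (4) gives (6). ∎

*Proof of Proposition 9.* Put $\ell=\lceil\tau^{3/5}\rceil$, and let $t\le\tau$.

*Step 1: influence of one task.* Subtract (5) for the processes started from $x+\delta_i$ and from $x$. Take expectations and average over $b\in\{1,\dots,N\}$.

The difference of the two functions $g_t$ is bounded by $|A_t|$, which has mean one. Moreover, $\lambda\sum_b|s_b-s_b'|$ is the jump rate of $\nu$, and $\mathbb E\nu_\infty\le N-1$. Thus the influence $\psi$ on $S_t(0)$ satisfies $\frac\lambda2|\psi|\le1+1+\frac12$, so $|\psi|\le10$.

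The two signs at edge $0$ agree until an endpoint reaches that edge. For $i$ at distance $d$ from $0$, we therefore also have $|\psi|\le\tau\,\mathbb P(Z_\tau\ge d-1)$. By (2), the sum of these bounds over $d>\ell$ is at most $C_p\tau^{-p}$. Equations (3) and (4) now give, for every fixed $x$,
$$\|S_t(0)-\mathbb E_xS_t(0)\|_p\le C_p\tau^{4/5}.\tag{9}$$

*Step 2: a maximum principle.* Suppose $x,x'$ have the same tilt and $\bar x=\bar x'$. We claim that
$$|\mathbb E_xS_t(0)-\mathbb E_{x'}S_t(0)|\le4\max_b|g(b)-g'(b)|.\tag{10}$$
For this step only, identify the right clock $(i,\theta)$ with the left clock $(i,\theta)$. This leaves the law of each process unchanged.

Let $B_t(b)$ count the tasks of edge $b$ sent to its left endpoint, so that $\mathbb EB_t(b)=\frac\lambda2(t+\mathbb ES_t(b))$. The function
$$K_t(b)=g_0(b)-g_0'(b)+B_t(b)-B_t'(b)$$
is periodic and integer-valued, with second difference $\eta_b(t)-\eta_b'(t)$. Its value at $b$ increases, by one, only when this second difference is positive. That cannot happen at a maximum, so $\max_bK_t(b)$ never increases. Likewise, $\min_bK_t(b)$ never decreases. Evaluating at $b=0$ proves (10).

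*Step 3: localization.* Let $x$ be $\tau$-flat of tilt $\rho$, and let $x'=x^\rho$. Add an integer constant to $x$ so that $|\bar x-\bar x'|\le1$, and put $z=x-x'$. Let $V$ be the set of servers within distance $\ell$ of $0$, represented by an interval in $[-\ell,\ell]$.

The sum of $z$ over any subinterval of $V$ is bounded in absolute value by
$$\Gamma=2\ell+1+2\max_{|b|\le\ell+1}\big(|g(b)|+|g'(b)|\big).$$
Using (6) with a high moment gives $\|\Gamma\|_p\le C_p\tau^{5/6}$. It also gives $\|z_i\|_p\le C_p\tau^{4/5}$ for every $i$.

Define $x''=x'+z\mathbf 1_V-(\sum_{i\in V}z_i)\delta_0$. Then $\bar x''=\bar x'$ and $\max_b|g''(b)-g'(b)|\le2\Gamma$, so (10) applies to $x''$ and $x'$. Furthermore, $x$ differs from $x''$ by at most $\Gamma$ tasks at server $0$ and by $|z_i|$ tasks at each $i\notin V$. Step 1 bounds the effect of these tasks.

Write $J(t)=\mathbb E_{x^\rho}S_t(0)$. Combining these bounds with (9), and rotating $x$, we obtain
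$$\|S_t(b)-J(t)\|_p\le C_p\tau^{5/6}\quad\text{for all }b.\tag{11}$$

*Step 4: the function $j$.* Lemma 8, the Markov property and (11) imply
$$|J(v+t)-J(v)-J(t)|\le C(1+v+t)^{5/6}.$$
Hence $\lim_m2^{-m}J(2^mt)$ exists and differs from $J(t)$ by at most $C(1+t)^{5/6}$. The limit is additive in $t$ and bounded in absolute value by $t$, so it equals $j(\rho)t$ for some number $j(\rho)$. With (11), this proves (ii).

In particular, $\mathbb ES_t(b)/t\to j(\rho)$ from every fixed configuration of tilt $\rho$. Reflecting the ring shows that $j$ is odd. Adding one to a single gradient raises the tilt by $1/N$ and creates one unit, which raises $\sum_bs_b$ by $0$ or $1$ at all times. Thus $0\le j(\rho+1/N)-j(\rho)\le1/N$.

Finally, choose an absolute $t_0$ with $|J(t_0)-j(\rho)t_0|\le t_0/4$. The gradient $\eta_0$ starts at $\lfloor\rho\rfloor$ and changes at a bounded rate. So $J(t_0)\ge3t_0/4$ once $\rho$ exceeds an absolute constant $\rho^*$. This completes (i). ∎

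*Proof of Lemma 12.* Let $U^2=\sum_i(x_i-\bar x)^2$. By (1), its drift is
$$(1+\lambda)(N-1)-\lambda\sum_i|\eta_i|\le2N-U/\sqrt N .$$
By concavity of the square root, $U$ has drift at most $-1/(4\sqrt N)$ when $U\ge4N^{3/2}$. Its jumps have size at most one and total rate at most $2N$.

With $\beta=1/(16N^{3/2})$, the drift of $e^{\beta U}$ is therefore everywhere at most
$$-\beta e^{\beta U}/(8\sqrt N)+CN\beta .$$
It follows that $\sup_t\mathbb Ee^{\beta U(t)}\le CN^{3/2}$, and hence $\|U(t)\|_p\le C_pN^{3/2}\log N\le C_pN^2$. ∎
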